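\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}[section]
\newtheorem{coro}[prop]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[prop]{Remark}
\newcommand{\Rc}{\overline{Ric}}
\newcommand{\cL}{\mathcal L}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cF}{\mathcal F}

\title[Sharp curvature estimates for hypersurfaces]{Sharp curvature estimates for hypersurfaces in Riemannian manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Guan and Lu bounded the principal curvatures of closed hypersurfaces with nonnegative extrinsic scalar curvature in a warped product $dr^2+\phi^2(r)g_{\mathbb S^n}$ with $\phi'>0$. We prove that for $\phi'\ge0$ the estimate holds if and only if $0<-\phi\phi''<\frac43$ at every zero of $\phi'$. In an arbitrary Riemannian manifold it can fail only along a complete totally geodesic submanifold of codimension two. It holds under strict pointwise $\frac34$-pinching and can fail under weak $\frac34$-pinching. For embedded hypersurfaces whose extrinsic scalar curvature has a positive lower bound, it holds in every ambient manifold of bounded geometry.
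\end{abstract}
\maketitle

\section{Introduction}

We ask in which Riemannian manifolds the metric of a closed hypersurface controls its second fundamental form. For convex surfaces in $\mathbb R^3$ such a bound is the central step in the solution of the Weyl problem \cite{N,P}. It was extended to nonnegative Gauss curvature by Guan--Li \cite{GL} and Hong--Zuily \cite{HZ}, and to convex hypersurfaces of $\mathbb R^{n+1}$ by Li--Weinstein \cite{LW}. Recent work on the degenerate problem includes \cite{LS} and \cite{JS}; the latter shows that the resulting $C^{1,1}$ regularity is optimal. Guan and Lu \cite{GLu} proved the bound for immersed hypersurfaces with nonnegative extrinsic scalar curvature in warped products
\begin{equation}\label{warp}
\bar g=dr^2+\phi^2(r)g_{\mathbb S^n}
\end{equation}
with $\phi'>0$. Their proof rests on the strict convexity of $\Phi=\int\phi\,dr$, and their constant grows exponentially in $1/\inf\phi'$. It therefore degenerates at the horizons of the spaces used in general relativity.

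\medskip

We fix some notation. Throughout, $n\ge2$, and $X:(M^n,g)\to(N^{n+1},\bar g)$ is a smooth isometric immersion of a closed connected manifold, with local unit normal $\nu$ and principal curvatures $\kappa_i$. By the Gauss equation, its extrinsic scalar curvature is
\begin{equation}\label{scalar}
\sigma_2=\sum_{i<j}\kappa_i\kappa_j=\tfrac12(R-\bar R)+\Rc(\nu,\nu).
\end{equation}
We write $\|g\|_{C^4}\le\Lambda$ if every point is the centre of a coordinate unit ball in which $\Lambda^{-1}I\le (g_{ij})\le\Lambda I$ and the derivatives of $g_{ij}$ up to order four are bounded by $\Lambda$. We say that \emph{the curvature estimate holds} in a compact set $K\subset N$ if for each $\Lambda$ there is $C$ such that
\begin{equation}\label{est}
\max_{x\in M,\ 1\le i\le n}|\kappa_i(x)|\le C
\end{equation}
whenever $X(M)\subset K$, $\sigma_2\ge0$ and $\|g\|_{C^4}\le\Lambda$.

\medskip

Our first result determines exactly when the dependence on $\inf\phi'$ in \cite[Theorem 1]{GLu} can be removed.

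\begin{theorem}\label{thm1}
Let $(N,\bar g)$ be a smooth warped product \eqref{warp} with $\phi'\ge0$ on $[r_0,r_1]$, where $r_0<r_1$. The curvature estimate holds in $K=\{r_0\le r\le r_1\}$ if and only if
\begin{equation}\label{cond}
0<-\phi\phi''<\tfrac43\quad\text{at every zero of $\phi'$ in $[r_0,r_1]$}.
\end{equation}
If \eqref{cond} fails at a zero $r_*$, there are strictly convex embedded spheres in $K\setminus\{r=r_*\}$ whose metrics converge in $C^4$ to a round metric and whose principal curvatures are unbounded.
\end{theorem}

Thus the estimate fails near the horizon of the Schwarzschild, Anti-de Sitter--Schwarzschild and Reissner--Nordstr\"om manifolds, where $\phi''>0$. It survives there for star-shaped mean convex hypersurfaces (Corollary \ref{star}). In the de Sitter--Schwarzschild manifold, where $\phi'^2=1-m\phi^{1-n}-k\phi^2$ with $m,k>0$, it holds up to the cosmological horizon, since there $-\phi\phi''=1-\frac{n+1}2m\phi^{1-n}\in(0,1)$.

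\medskip

The next result applies to every ambient manifold. For orthonormal $\xi,\eta\in T_pN$, completed to an orthonormal basis by $e_2,\dots,e_n$, set
\begin{align*}
\cQ(\xi,\eta)&=4\Rc(\xi,\xi)-3\Rc(\eta,\eta)-\bar R(\xi,\eta,\xi,\eta)\\
&=\sum_{a=2}^n\big(4\sec(\xi,e_a)-3\sec(\eta,e_a)\big).
\end{align*}

\begin{theorem}\label{thm2}
Let $K$ be a compact subset of a Riemannian manifold $(N^{n+1},\bar g)$. The curvature estimate holds in $K$ unless $K$ contains a complete immersed totally geodesic submanifold of dimension $n-1$ which has, at some point, orthonormal normal vectors $\xi,\eta$ with $\cQ(\xi,\eta)\le0$.
\end{theorem}

In particular the estimate holds in each of the following cases.
\begin{enumerate}
\item $K$ contains no complete geodesic. This includes all $K$ on which there is a strictly convex function.
\item $N$ has positive sectional curvature, and either $\min\sec>\frac34\max\sec$ at each point or $N$ is Einstein.
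\item $n\ge3$, $K=N$ is any closed manifold, and $\bar g$ belongs to a certain open dense set of metrics. Indeed, by \cite[Theorem A]{MW} an open dense set of metrics admit no totally geodesic submanifold of codimension two.
\end{enumerate}
The Einstein case, and the pinched case with an unspecified constant, appear in \cite[Section 3]{GLu}. Remark \ref{pinch} shows that the constant $\frac34$ and the strict inequality are optimal.

By Theorem \ref{thm1}, some ambient hypothesis is needed when one only assumes $\sigma_2\ge0$. For embedded hypersurfaces in the nondegenerate case, bounded geometry is enough.

\begin{theorem}\label{thm3}
Let $X:(M^n,g)\to(N^{n+1},\bar g)$ be an isometric embedding with $\sigma_2\ge\delta>0$, $\|g\|_{C^4}\le\Lambda$ and $\|\bar g\|_{C^4}\le\Lambda$. Then \eqref{est} holds with $C=C(n,\Lambda,\delta)$.
\end{theorem}

The constant does not depend on the position of $M$. The theorem is false for immersions (Remark \ref{tube}). For $M=\mathbb S^2$, Lu \cite{Lu} obtained such an estimate using quasi-local mass and Heinz's method. His estimate needs only $C^3$ norms, which we do not recover. In higher dimensions, Guan--Qiu \cite{GQ} proved an interior estimate for graphs in $\mathbb R^{n+1}$; see also \cite{QY}.

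\medskip

The proofs apply a Pogorelov type maximum principle to the largest principal curvature, with test functions that depend on the normal and on the corresponding principal direction. For $n=2$ and $\sigma_2\ge\delta$, Labourie \cite{La} showed by pseudoholomorphic curves that isometric immersions degenerate along geodesics. We use the same lift to the bundle of isometries. Lemmas \ref{inv} and \ref{leaf} extend that picture to all dimensions and to the degenerate case. We do not obtain a necessary and sufficient condition for general $K$, or for warped products in which $\phi'$ changes sign.

Section 2 contains the computation at a maximum point. Section 3 proves Theorems \ref{thm2} and \ref{thm3} and the sufficiency of \eqref{cond}. Section 4 constructs the embeddings which show its necessity.

\section{Preliminary estimates}

In this section $C$ depends only on $n$ and on bounds for the curvature tensors of $g,\bar g$ and their first two covariant derivatives. Our conventions are that $\bar\nabla_i\nu=\sum_jh_{ij}e_j$, $h_{ijk}=\nabla_kh_{ij}$, $h_{ijkl}=\nabla_l\nabla_kh_{ij}$, and $R_{ijij}$ is a sectional curvature. Repeated indices are not summed. The Gauss and Codazzi equations are
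\begin{gather}
T_{ijkl}:=R_{ijkl}-\bar R_{ijkl}=h_{ik}h_{jl}-h_{il}h_{jk},\label{Gauss}\\
h_{ijk}=h_{ikj}+\bar R_{\nu ijk}.\label{Codazzi}
\end{gather}
The derivative $\nabla_k$ of a component of $\bar R$ is the same component of $\bar\nabla_k\bar R$, plus the terms obtained by replacing one argument $e_i$ by $-h_{ki}\nu$, or one argument $\nu$ by $\sum_jh_{kj}e_j$.

Let $\lambda=\max|\kappa_i|$. By \eqref{Gauss}, $|\kappa_i\kappa_j|\le C$ for $i\ne j$ (compare \cite[Lemma 3.1]{GLu}). So on $M^*=\{\lambda>C_0\}$, with $C_0$ large, exactly one principal curvature is large. We choose $\nu$ so that it is $\kappa_1=\lambda$. Then $\lambda$ and the local unit eigenvector $e_1$ are smooth on $M^*$.

Indices $a,b,c$ run from $2$ to $n$. At a point of $M^*$, diagonalize $h$ and set
\begin{gather*}
\mu_a=\lambda\kappa_a,\quad \bar\mu=\max|\mu_a|\le C,\quad \beta_a=\bar R_{\nu a1a},\quad E_1=\lambda^{-1}e_1,\quad E_a=e_a,\\
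u=\log\lambda,\quad q=E_1u,\quad u_a=E_au,\quad U_{ij}=\nabla^2u(E_i,E_j),\\
G=1+|q|+\sum|u_a|,\qquad D=\sum|U_{ab}|+\bar\mu\sum|U_{1b}|.
\end{gather*}
We write $O(t)$ for a quantity bounded by $CG^mt$, with $m$ an absolute constant.

\begin{lemma}\label{point}
On $M^*$ we have $|\nabla_{E_i}e_1|\le CG/\lambda$, and
\begin{gather}
h_{abc}=O(\lambda^{-1}),\quad h_{1ab}=O(1),\quad h_{1aa}=3\beta_a-\mu_aq+O(\lambda^{-1}),\label{first}\\
\begin{split}
U_{aa}+\mu_aU_{11}={}&u_a^2+\mu_aq^2-2\beta_aq+\mu_a\\
&+4\bar R_{1a1a}-3\bar R_{\nu a\nu a}+O(\lambda^{-1}),
\end{split}\label{second}\\
\sum_{(i,j)\ne(1,1)}|\nabla^2_{E_i,E_j}e_1|+\bar\mu\,|\nabla^2_{E_1,E_1}e_1|=O\big((1+D)/\lambda\big).\label{frame}
\end{gather}
\end{lemma}

\begin{proof}
We have $h_{111}=\lambda^2q$ and $h_{11a}=\lambda u_a$, so $|h_{1a1}-\lambda u_a|\le C$. Differentiating \eqref{Gauss} gives
\[
\nabla_kT_{1a1b}=\lambda h_{abk}+\kappa_a\delta_{ab}h_{11k}.
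\]
The left side is bounded for $k\ne1$. For $k=1$ it is $\lambda(\bar R_{\nu a1b}+\bar R_{\nu b1a})$ up to a bounded term. Hence $|h_{abc}|\le CG/\lambda$ and
\begin{equation}\label{hab1}
|h_{ab1}-\bar R_{\nu a1b}-\bar R_{\nu b1a}+\mu_aq\,\delta_{ab}|\le C/\lambda.
\end{equation}
Since $h_{1ab}=h_{ab1}+\bar R_{\nu a1b}$, we get \eqref{first}. The bound on $\nabla e_1$ follows from $\langle\nabla_ke_1,e_c\rangle=h_{1ck}/(\lambda-\kappa_c)$.

Differentiate $he_1=\lambda e_1$ twice, in the directions $v=E_i$ and $v'=E_j$:
\begin{multline*}
(\lambda-h)\nabla^2_{v,v'}e_1+\nabla^2\lambda(v,v')e_1\\
=(\nabla^2_{v,v'}h)e_1+(\nabla_vh-v\lambda)\nabla_{v'}e_1+(\nabla_{v'}h-v'\lambda)\nabla_ve_1.
\end{multline*}
The last two terms are $O(1)$, and their $e_1$ components are $O(\lambda^{-1})$. Therefore
\begin{align}
(\nabla^2_{E_i,E_j}h)(e_1,e_1)&=\lambda(U_{ij}+E_iu\,E_ju)+O(\lambda^{-1}),\label{eval}\\
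(\lambda-\kappa_c)\langle\nabla^2_{E_i,E_j}e_1,e_c\rangle&=(\nabla^2_{E_i,E_j}h)(e_1,e_c)+O(1).\label{evec}
\end{align}

By \eqref{Codazzi} and the Ricci identity,
\begin{align}
h_{11aa}&=h_{aa11}+(\lambda-\kappa_a)R_{1a1a}+\nabla_1\bar R_{\nu a1a}+\nabla_a\bar R_{\nu11a}\nonumber\\
&=h_{aa11}+\lambda(\mu_a+2\bar R_{1a1a}-\bar R_{\nu a\nu a})+O(1).\label{comm}
\end{align}
Computing $\nabla_1\nabla_1T_{1a1a}$ from both sides of \eqref{Gauss} gives
\begin{multline*}
\lambda h_{aa11}+\kappa_ah_{1111}+2h_{111}h_{aa1}-2h_{1a1}^2\\
=2\beta_ah_{111}+2\lambda^2(\bar R_{1a1a}-\bar R_{\nu a\nu a})+O(\lambda).
\end{multline*}
Divide by $\lambda^2$ and use \eqref{hab1} and \eqref{eval}:
\[
\frac{h_{aa11}}\lambda=-\mu_aU_{11}+\mu_aq^2-2\beta_aq+2u_a^2+2(\bar R_{1a1a}-\bar R_{\nu a\nu a})+O(\lambda^{-1}).
\]
Since $h_{11aa}/\lambda=U_{aa}+u_a^2+O(\lambda^{-2})$, this and \eqref{comm} prove \eqref{second}.

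For \eqref{frame}, note first that $\langle\nabla^2_{E_i,E_j}e_1,e_1\rangle=O(\lambda^{-2})$. By \eqref{Codazzi} and \eqref{eval},
\[
h_{1c1b}=\lambda\big(U_{bc}+O(1)\big),\qquad h_{1c11}=\lambda^2\big(U_{1c}+O(1)\big),
\]
and $h_{1cb1}=h_{1c1b}+O(\lambda)$ by the Ricci identity. Finally,
\begin{multline*}
O(\lambda)=\nabla_b\nabla_1T_{1a1c}=\lambda h_{ac1b}+\kappa_a\delta_{ac}h_{111b}\\
+h_{111}h_{acb}+h_{11b}h_{ac1}-h_{1c1}h_{1ab}-h_{1cb}h_{1a1},
\end{multline*}
and the last four terms are $O(\lambda)$. Thus
\[
h_{1cab}=h_{ac1b}+O(1)=-\mu_a\delta_{ac}U_{1b}+O(1).
\]
Inserting these bounds in \eqref{evec} gives \eqref{frame}.
\end{proof}

Let $\cF$ be the product of the linear frame bundles of $M$ and $N$. We write its points as
\[
z=(x,e_1,\dots,e_n;\ p,\bar e_1,\dots,\bar e_n,\nu),
\]
and use three families of vector fields on it.
\begin{itemize}
\item $Y_i$ moves $x$ and $p$ along geodesics with velocities $e_i$ and $\bar e_i$, and keeps both frames parallel.
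\item $\Theta_i$ is the rotation $\dot\nu=\bar e_i$, $\dot{\bar e}_i=-\nu$. We put $\Theta=\Theta_1$.
\item $V_{ij}$ is the rotation $\dot e_i=e_j$, $\dot e_j=-e_i$, $\dot{\bar e}_i=\bar e_j$, $\dot{\bar e}_j=-\bar e_i$.
\end{itemize}
Let $\hat M\subset\cF$ consist of the orthonormal frames with $x\in M^*$, $p=X(x)$, $\bar e_i=dX(e_i)$, and $\pm e_1,\nu$ as above. The vectors $e_a$ need not be principal. On $\cF$ define
\[
\mu=\tfrac12\big(R(x)-\bar R(p)\big)+\Rc(\nu,\nu),\qquad \cQ=\cQ(\bar e_1,\nu).
\]
Then $\mu=\sigma_2$ on $\hat M$, and $\Theta\mu=2\Rc(\nu,\bar e_1)$. The operator which governs blow-up is
\begin{equation}\label{L}
\cL\psi=\sum_aY_a^2\psi+\mu\,\Theta^2\psi+\tfrac52(\Theta\mu)\,\Theta\psi+(\mu+\cQ)\psi.
\end{equation}

\begin{prop}\label{key}
There are $C$ and an integer $m\ge1$ with the following property. Suppose $\sigma_2\ge0$, $\psi$ is a positive $C^2$ function on an open subset of $\cF$, and $\lambda\psi|_{\hat M}$ has a local maximum at $z$. Let $A\ge1$ bound the first and second derivatives of $\log\psi$ at $z$ along the fields $Y_i,\Theta_i,V_{ij}$. If $\lambda(z)\ge CA^m$, then at $z$
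\[
\frac{\cL\psi}\psi\le\frac{CA^m}\lambda,\qquad |R_{1abc}|\le\frac{CA^m}\lambda.
\]
\end{prop}

\begin{proof}
A constant orthogonal change of the $e_a$ and $\bar e_a$ preserves $\hat M$ and $\cL$, so we may assume that $h$ is diagonal at $z$. Extend the $e_a$ by parallel transport along radial geodesics, and apply the Gram--Schmidt process starting from the eigenvector field $e_1$. This gives a local section of $\hat M$.

Let $e^i$ be the dual frame and $\omega_{ij}=\langle\nabla e_i,e_j\rangle$. At the base point, $\omega_{ij}$ is linear in $\nabla e_1$, and the symmetric part of $\nabla\omega_{ij}$ is linear in that of $\nabla^2e_1$ plus quadratic in $\nabla e_1$. The coefficients are universal. Along the section, any function $\Psi$ on $\cF$ satisfies
\begin{equation}\label{dPsi}
d\Psi=\sum_i(Y_i\Psi)e^i+\sum_i(\Theta_i\Psi)h(e_i,\cdot)+\sum_{i<j}(V_{ij}\Psi)\omega_{ij}.
\end{equation}

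Take $\Psi=\log\psi$. By Lemma \ref{point}, $E_a\Psi-Y_a\Psi$ and $E_1\Psi-\Theta\Psi$ are bounded by $CAG/\lambda$. Since $d(u+\Psi)=0$ and $\lambda\ge CA$, we get $G\le CA$. From now on $O(t)$ means bounded by $CA^mt$, and we have
\begin{equation}\label{crit}
u_a=-Y_a\Psi+O(\lambda^{-1}),\qquad q=-\Theta\Psi+O(\lambda^{-1}).
\end{equation}

Put $\Psi_{ij}=\nabla^2\Psi(E_i,E_j)$ and $\varepsilon=(1+D)/\lambda$. Differentiate \eqref{dPsi}, applying \eqref{dPsi} to its coefficients and Lemma \ref{point} to the one-forms. This gives $\Psi_{ib}=O(1+\varepsilon)$ and
\begin{align*}
\Psi_{aa}&=Y_a^2\Psi+(3\beta_a-\mu_aq)\Theta\Psi+O(\varepsilon),\\
\mu_a\Psi_{11}&=\mu_a(\Theta^2\Psi+q\,\Theta\Psi)+O(\varepsilon).
\end{align*}
Here the coefficients of $\Theta\Psi$ come from $h_{1aa}$ and $h_{111}/\lambda^2$. The matrix $W_{ij}=U_{ij}+\Psi_{ij}$ is nonpositive, and by \eqref{second} and \eqref{crit},
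\begin{equation}\label{W}
\begin{split}
W_{aa}+\mu_aW_{11}={}&\frac{Y_a^2\psi+\mu_a\Theta^2\psi+5\beta_a\Theta\psi}{\psi}\\
&+\mu_a+4\bar R_{1a1a}-3\bar R_{\nu a\nu a}+O(\varepsilon).
\end{split}
\end{equation}
The mean curvature $H$ is positive and $H^2-|h|^2=2\sigma_2\ge0$. So $H\ge\lambda$, that is, $\sum\mu_a\ge0$. Also $\sum\mu_a=\mu+O(\lambda^{-2})$. Summing \eqref{W}, we find
\begin{equation}\label{sum}
0\ge\sum_aW_{aa}+\Big(\sum_a\mu_a\Big)W_{11}=\frac{\cL\psi}\psi+O(\varepsilon).
\end{equation}

It remains to bound $D$. All terms in the middle of \eqref{sum} are nonpositive, so each $W_{aa}$ is $O(1+\varepsilon)$. Then \eqref{W} gives $\bar\mu W_{11}=O(1+\varepsilon)$. Since $W_{ij}^2\le W_{ii}W_{jj}$, the same bound holds for $W_{ab}$ and $\bar\mu W_{1b}$. Hence $D=O(1+D/\lambda)$, and so $D=O(1)$ once $\lambda\ge CA^m$ with $C,m$ large enough. The first assertion now follows from \eqref{sum}. The second follows from \eqref{frame}, because $R(e_b,e_c)e_1=\nabla^2_{e_b,e_c}e_1-\nabla^2_{e_c,e_b}e_1$.
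\end{proof}

\begin{rem}
In a warped product $\bar\nabla^2\Phi=\phi'\bar g$, so $\psi=e^{\alpha\Phi(p)}$ satisfies $\cL\psi/\psi\ge(n-1)\alpha\phi'-C$. For large $\alpha$, Proposition \ref{key} recovers the estimate of \cite{GLu} when $\phi'>0$.
\end{rem}

\section{Proof of theorems}

All three proofs are by contradiction and have a common beginning. Suppose $X_k:(M_k,g_k)\to(N_k,\bar g_k)$ satisfy $\sigma_2\ge0$ and $\|g_k\|_{C^4},\|\bar g_k\|_{C^4}\le\Lambda$, and that $\max_{M_k}\lambda=\lambda(x_k)\to\infty$. In Theorems \ref{thm1} and \ref{thm2} the ambient manifold is fixed, and we make it closed by changing it away from $K$.

By the Cheeger--Gromov compactness theorem \cite[Chapter 11]{Pe}, a subsequence of $(M_k,g_k,x_k)$ converges in the pointed $C^3$ topology to a complete manifold $(M,g,x_0)$ with a $C^3$ metric. In this section $M$ denotes this limit, which need not be closed. In Theorem \ref{thm3} we take a limit $(N,\bar g)$ of $(N_k,\bar g_k,X_k(x_k))$ in the same way. We regard $X_k$ as a map from an exhausting open subset of $M$ to $N$, and we may assume that $X_k\to X$ locally uniformly. The fields $Y_i$ converge in $C^2_{loc}(\cF)$, and $\mu,\cQ$ converge in $C^1_{loc}(\cF)$.

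Define the \emph{blow-up set}
\[
Z=\{\lim z_k:\ z_k\in\hat M_k,\ \lambda(z_k)\to\infty\}.
\]
After passing to a subsequence, the graphs of $1/\lambda$ over $\hat M_k$ converge in the sense of Kuratowski. Then allowing limits along subsequences does not enlarge $Z$. The set $Z$ is closed and consists of orthonormal frames, and on it $p=X(x)$ and $\mu\ge0$.

For $z\in Z$, let $w(z)$ be the supremum of $\limsup\lambda(z_k)/\lambda(x_k)$ over all $z_k\in\hat M_k$ tending to $z$ along a subsequence. Put $w=0$ off $Z$. Then $w$ is upper semicontinuous, $0\le w\le1$, and $w(z_0)=1$ at some $z_0$ over $x_0$.

\begin{lemma}\label{visc}
If $\psi>0$ is $C^2$ and $w\psi$ has a positive local maximum at $z$, then $\cL\psi(z)\le0$. In particular $\cQ(z_0)\le0$.
\end{lemma}

\begin{proof}
Multiplying $\psi$ by $e^{-|\cdot-z|^4}$ in local coordinates makes the maximum strict. Along a subsequence realizing $w(z)$, the maximum points of $\lambda\psi$ on $\hat M_k$ in a small closed ball converge to $z$, and $\lambda\to\infty$ at these points. Apply Proposition \ref{key} and pass to the limit. The choice $\psi=1$ gives $\mu+\cQ\le0$ at $z_0$.
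\end{proof}

\begin{lemma}\label{inv}
On $Z$ we have $R_{1abc}=0$. Moreover, $Z$ is invariant under the flow of $\mu\Theta$, and under the flow of $\sum v_aY_a$ for every $v\in\mathbb R^{n-1}$.
\end{lemma}

\begin{proof}
We use Bony's theorem \cite[Th\'eor\`eme 2.1]{Bo}: a closed set is invariant under a locally Lipschitz vector field if, whenever a coordinate sphere touches the set from outside, the field is tangent to the sphere at the point of contact. So let $f$ be smooth, and let $f|_Z$ have a local maximum at $z$. It suffices to prove that
\begin{equation}\label{bony}
\sum(Y_af)^2+\mu(\Theta f)^2=0\quad\text{and}\quad R_{1abc}=0\quad\text{at }z.
\end{equation}
Note that every $z\in Z$ arises in this way, with $f=0$.

We may assume that $f(z)=0$ and that $f<0$ at all other points of $Z$ in a closed coordinate ball $\mathcal U$ about $z$. For small $\varepsilon>0$, the function $\eta=f+\varepsilon$ is negative on $Z\cap\partial\mathcal U$. Let $z_k$ maximize $\lambda\eta_+^{2m}$ on $\hat M_k\cap\mathcal U$. The maxima tend to infinity because $z\in Z$. Hence a subsequence of $z_k$ converges to a point $z_\varepsilon\in Z$ with $0\le\eta(z_\varepsilon)\le\varepsilon$, and this point is interior to $\mathcal U$.

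Apply Proposition \ref{key} at $z_k$ with $\psi=\eta^{2m}$. Here $A\le C\eta^{-2}$, so $A^m/\lambda\to0$. We obtain $R_{1abc}(z_k)\to0$ and
\[
\sum(Y_af)^2+\mu(\Theta f)^2\le C\eta\quad\text{at }z_k,
\]
with $C$ independent of $k$ and $\varepsilon$. Let $k\to\infty$ and then $\varepsilon\to0$. Since $z_\varepsilon\to z$, we get \eqref{bony}.
\end{proof}

\begin{lemma}\label{leaf}
There are a complete simply connected manifold $L^{n-1}$, a point $y_0\in L$, and a map $\iota:L\to M$ with $\iota(y_0)=x_0$, such that both $\iota$ and $X\circ\iota$ are totally geodesic isometric immersions. Their normal spaces at $y_0$ are spanned by the vector $e_1$, respectively the vectors $\bar e_1,\nu$, of the frame $z_0$.
\end{lemma}

\begin{proof}
We follow Cartan's classical argument. Let $z\in Z$, let $\gamma$ be a geodesic from $x$ orthogonal to $e_1$, and extend the frame by parallel transport. By Lemma \ref{inv} the frame stays in $Z$, so $R_{1abc}=0$ along $\gamma$. A Jacobi field $J$ therefore satisfies
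\[
\langle J,e_1\rangle''=-R(e_1,\gamma',e_1,\gamma')\langle J,e_1\rangle.
\]
It follows that $e_1$ is normal to the hypersurface $\Sigma_z=\exp_x(e_1^\perp)$ near $x$. For a variation through such geodesics, $\nabla_{\gamma'}\nabla_Je_1=R(\gamma',J)e_1=0$. So $e_1$ is parallel along $\Sigma_z$, and $\Sigma_z$ is totally geodesic.

Each tangent space of $\Sigma_z$ again comes from a point of $Z$. Starting from $z_0$, these pieces therefore join to form a connected immersed totally geodesic hypersurface in which every geodesic can be continued indefinitely. Let $L$ be its universal cover. Since $p=X(x)$ on $Z$, Lemma \ref{inv} gives
\[
X\Big(\exp_x\sum v_ae_a\Big)=\exp_p\sum v_a\bar e_a\qquad\text{for all }z\in Z.
\]
Thus $X\circ\iota$ is an isometric immersion which maps geodesics to geodesics.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
If the estimate fails in $K$, then $X\circ\iota$ has image in $K$, and $\cQ(\bar e_1,\nu)\le0$ at $y_0$ by Lemma \ref{visc}.
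\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
Now $\mu\ge\delta$ on $Z$, so by Lemma \ref{inv} the whole $\Theta$-orbit of $z_0$ lies in $Z$. Let $\bar e_1,\nu_0$ be the vectors of $z_0$ rotated by $\Theta$. Then there are four sequences of points of $M_k$, all tending to $x_0$, at which the normals tend to $\pm\nu_0$ and $\pm\bar e_1$. We show that this is impossible for embeddings.

Since $\sigma_2>0$, the mean curvature never vanishes. Orient $M_k$ so that it is positive. This agrees with our choice on $M_k^*$, and $h\ge-Cg_k$ everywhere. In the universal cover of $N_k$, a component of the preimage of $M_k$ is properly embedded, so it separates the cover into two parts. Let $\Omega$ be the closed part for which $\nu$ is the outer normal.

A unit speed shortest path $\gamma$ in a manifold with smooth boundary is $C^{1,1}$. Its acceleration vanishes in the interior, and at almost every boundary contact it equals $-h(\gamma',\gamma')\nu$ with $h(\gamma',\gamma')\le0$; see \cite{ABB}. Hence shortest paths in $\Omega$ have acceleration at most $C$.

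Use a chart centred at $X(x_0)$ in which $\bar g$ is Euclidean at the origin, and lift it to the cover. Let $B_\varepsilon$ be the intrinsic ball of $M_k$ about $x_k$, viewed in this chart, and let $\mathbf n$ be its outer Euclidean unit normal. Fix a small $\varepsilon_0$. Points $x,x'\in B_{\varepsilon_0}$ are joined in $\Omega$ by a shortest path $\gamma$ of length $\ell\le2\varepsilon_0$. We have $|x'-x-\ell\gamma'(0)|\le C\ell^2$ and $\gamma'(0)\cdot\mathbf n(x)\le0$. So $\ell\le C|x'-x|$, and
\begin{equation}\label{reach}
(x'-x)\cdot\mathbf n(x)\le C_1|x'-x|^2\qquad\text{for }x,x'\in B_{\varepsilon_0},
\end{equation}
with $C_1$ independent of $k$.

For $0<t<1/(4C_1)$, \eqref{reach} shows that $x$ is the unique point of $B_{\varepsilon_0}$ nearest to $x+t\mathbf n(x)$. It also shows that the Euclidean principal curvatures are at least $-2C_1$. So the map $(x,t)\mapsto x+t\mathbf n(x)$ is injective, with Jacobian at least $2^{-n}$.

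Fix a small $\varepsilon$ and apply \eqref{reach} with $x$ in each of the four sequences. For large $k$ we get $|x'\cdot\nu_0|+|x'\cdot\bar e_1|\le C\varepsilon^2$ on $B_\varepsilon$. The image of $B_\varepsilon\times(0,\varepsilon^2)$ therefore lies in a box with two sides $C\varepsilon^2$ and $n-1$ sides $C\varepsilon$. Hence $\operatorname{Vol}B_\varepsilon\le C\varepsilon^{n+1}$. But $\|g_k\|_{C^4}\le\Lambda$ gives $\operatorname{Vol}B_\varepsilon\ge c\varepsilon^n$, a contradiction for small $\varepsilon$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}, sufficiency]
Assume \eqref{cond}. Then the only possible zero of $\phi'$ is $r_1$. Suppose that the estimate fails.

\smallskip
\emph{Step 1. The operator along $L$.}
On each complete geodesic of $X\circ\iota(L)$ the function $\Phi$ is convex and bounded, hence constant, and so $\phi'=0$ there. Thus $j=X\circ\iota$ is the universal covering of a great $(n-1)$-sphere in the totally geodesic slice $\{r=r_1\}$. Rescale so that $\phi(r_1)=1$, and put $B=-\phi\phi''(r_1)$. At the slice, tangential planes have curvature $1$ and radial planes have curvature $B$.

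Let $e_1$ be the unit normal of $\iota$, and let $\xi$ be a unit normal of the great sphere within the slice. The fields $e_1,\xi,\partial_r$ are parallel along $L$. Consider the frames over $(\iota(y),j(y))$ in which the $e_a$ and $\bar e_a$ are the images of one orthonormal frame of $T_yL$, and
\[
\nu=\cos\theta\,\partial_r+\sin\theta\,\xi,\qquad \bar e_1=\partial_\theta\nu.
\]
They form an immersed submanifold $\hat L\subset\cF$. It is $C^3$, since totally geodesic immersions into $C^3$ metrics are $C^4$. For a suitable sign of $\xi$ it contains $z_0$, say at $(y_0,\theta_0)$. The fields $Y_a$ and $\Theta$ are tangent to $\hat L$, and on functions of $(y,\theta)$ we have $\sum Y_a^2=\Delta_y$ and $\Theta=\partial_\theta$. On $\hat L$,
\begin{equation}\label{muQ}
\begin{aligned}
\mu&=(n-1)\big(\tau(y)+(1-B)\sin^2\theta\big),\\
\cQ&=(n-1)\big((4-3B)\cos^2\theta+(4B-3)\sin^2\theta\big),
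\end{aligned}
\end{equation}
for a bounded $C^1$ function $\tau$.

We claim that $\tau\ge0$. Let $x=\iota(y)$. We have $r\circ X_k\le r_1$ and $r(X_k(x))\to r_1$. So the maximum points of $r\circ X_k-|\cdot-x|^2$ in a coordinate ball tend to $x$, and at these points $\nabla(r\circ X_k)\to0$. The normals there tend to $\pm\partial_r$. Passing to the limit in \eqref{scalar} gives $\mu(y,0)\ge0$, as claimed.

Since $\cQ(z_0)\le0$ and $B<\frac43$, we must have $B\le\frac34$ and $\sin\theta_0\ne0$. The coefficients have period $\pi$, so we may assume $0<\theta_0<\pi$.

\smallskip
\emph{Step 2. A strict subsolution.}
By \eqref{L} and \eqref{muQ}, the formal adjoint of $\cL$ with respect to $dy\,d\theta$ is
\[
\cL^*\zeta=\Delta_y\zeta+\mu\zeta_{\theta\theta}-\tfrac12\mu_\theta\zeta_\theta+(n-1)(1+\tau)\zeta.
\]
In particular $\cL^*\sin\theta=(n-1)B\sin\theta$, whatever $\tau$ is. We modify $\sin\theta$ so that it vanishes before the operator degenerates. Fix $\alpha\in(0,1)$ with $\alpha(1+\sup\tau)\le B/4$. Let
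\[
\zeta=\sin^{1+\alpha}\theta-\varepsilon\sin\theta\qquad\text{on }I=\{\theta\in(0,\pi):\sin^\alpha\theta>\varepsilon\}.
\]
Direct computation gives
\begin{multline*}
\frac{\cL^*\zeta}{n-1}=B\zeta+\alpha\sin^{1+\alpha}\theta\,\Big[(1-B)(\alpha\cos^2\theta-\sin^2\theta)\\
+\tau\big((1+\alpha)\cot^2\theta-1\big)\Big].
\end{multline*}
Where $\tan^2\theta\le\alpha$ the bracket is nonnegative. Elsewhere it is at least $-1-\sup\tau$, and $\sin^{1+\alpha}\theta\le2\zeta$ if $\varepsilon$ is small. So for small $\varepsilon$ we have $\theta_0\in I$ and $\cL^*\zeta\ge\frac12(n-1)B\zeta$.

If $n\ge3$, then $L=\mathbb S^{n-1}$, and we let $\mathcal D=L\times I$. If $n=2$, then $L=\mathbb R$. In that case we let $\mathcal D=(y_0-\ell,y_0+\ell)\times I$ and multiply $\zeta$ by $\cos\frac{\pi(y-y_0)}{2\ell}$, with $\ell$ large. In both cases $\zeta>0$ and $\cL^*\zeta>0$ in $\mathcal D$, and $\zeta=0$ on $\partial\mathcal D$.

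The operator $\cL$ is uniformly elliptic on $\mathcal D$ with $C^1$ coefficients. So it has a principal Dirichlet eigenfunction (see \cite{BNV}): there is $\psi\in C^2(\mathcal D)\cap C(\overline{\mathcal D})\cap H_0^1(\mathcal D)$, positive in $\mathcal D$ and zero on $\partial\mathcal D$, with $\cL\psi=c\psi$ for a real constant $c$. Since $c\int\psi\zeta=\int\psi\,\cL^*\zeta>0$, we have $\cL\psi>0$ in $\mathcal D$.

\smallskip
\emph{Step 3. Conclusion.}
On the part of $\hat L$ over $\overline{\mathcal D}$, the function $w\psi$ is positive at $z_0$ and zero over $\partial\mathcal D$. So it has a positive interior maximum, say at $z_1$. Near $z_1$, write this sheet of $\hat L$ as $\{\chi=0\}$ for a $C^3$ submersion $\chi$, and extend $\psi$ to a $C^2$ function on $\cF$. For large $t$, let $z_t$ maximize
\[
w\psi\exp\big(-t|\chi|^2-|z-z_1|^4\big)
\]
on a small closed ball. By the usual penalization argument \cite[Section 3]{CIL}, $z_t\to z_1$ and $t|\chi(z_t)|^2\to0$ as $t\to\infty$.

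For $Y=Y_a$ or $Y=\Theta$, the functions $Y\chi$ and $Y^2\chi$ are $C^1$ and vanish on the sheet. Hence $Y(t|\chi|^2)$ and $Y^2(t|\chi|^2)$ are bounded by $Ct|\chi|^2$. Applying Lemma \ref{visc} at $z_t$ and letting $t\to\infty$ gives $\cL\psi(z_1)\le0$. This contradicts Step 2.
\end{proof}

\begin{coro}\label{star}
Suppose $\phi'(r_0)=0$ and $\phi'>0$ on $(r_0,r_1]$. Then the curvature estimate holds in $\{r_0\le r\le r_1\}$ within the class of hypersurfaces which have a unit normal with $H\ge0$ and $\langle\nu,\partial_r\rangle\ge0$.
\end{coro}

\begin{proof}
Suppose not. The given normal agrees with our choice on $M_k^*$, so $\langle\nu,\partial_r\rangle\ge0$ on $Z$. The derivation of \eqref{muQ} and of $\tau\ge0$ applies at $r_0$, with minima of $r$ in place of maxima, and now $B\le0$. Again $\cQ(z_0)\le0$ forces $\sin\theta_0\ne0$. So $\mu>0$ on an open half circle which contains $\theta_0$ and on which $\cos\theta$ changes sign. By Lemma \ref{inv} this half circle lies in $Z$, a contradiction.
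\end{proof}

\section{Isometric embeddings with unbounded curvature}

We now prove the necessity of \eqref{cond} and the last assertion of Theorem \ref{thm1}. Let $\phi'(r_*)=0$. Rescale so that $\phi(r_*)=1$, and put $B=-\phi''(r_*)$. The tangential and radial sectional curvatures of \eqref{warp} are
\[
K_t=\frac{1-\phi'^2}{\phi^2},\qquad K_r=-\frac{\phi''}\phi.
\]
Write $\bar g=dr^2+\phi^2d\vartheta^2+F^2g_{\mathbb S^{n-1}}$ with $F=\phi\sin\vartheta$. A unit speed curve $\gamma(s)=(r(s),\vartheta(s))$ generates a rotational hypersurface with metric $ds^2+f^2g_{\mathbb S^{n-1}}$, where $f=F\circ\gamma$. Its principal curvatures satisfy
\begin{equation}\label{rot}
\kappa_2=\dots=\kappa_n=\frac{\partial_\nu F}F,\qquad -\frac{f''}f=K_t+(K_r-K_t)r'^2+\kappa_1\kappa_2.
\end{equation}

\medskip
\noindent\textbf{The case $B\le0$.}
Here round spheres suffice. For $\phi\equiv1$ they are the known rotational spheres of $\mathbb S^n\times\mathbb R$ \cite{AEG,MT}; see \cite{LMS} for rotational hypersurfaces of constant curvature in warped products.

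Let $c=1+\delta$ with $\delta>0$ small, and let $f=c^{-1/2}\sin(\sqrt c\,s)$ for $0\le s\le\pi/\sqrt c$. Put $\kappa=\sqrt{c-K_t(r)}$ and $\vartheta=\arcsin(f/\phi(r))$. As long as $K_t<c$ and $f<\phi$, we can solve
\begin{equation}\label{ode}
r'=\frac{f'\phi'\sin\vartheta+f\kappa\cos\vartheta}{1-f^2K_t}.
\end{equation}
In the frame $(\partial_r,\phi^{-1}\partial_\vartheta)$ we have $\nabla F=(\phi'\sin\vartheta,\cos\vartheta)$, so
\[
|\nabla F|^2=1-f^2K_t=f'^2+f^2\kappa^2.
\]
Thus \eqref{ode} and $F\circ\gamma=f$ say that $\gamma'=(f'\nabla F+f\kappa J\nabla F)/|\nabla F|^2$, where $J$ is a rotation by a right angle. Hence $\gamma$ has unit speed, $\kappa_2=\kappa$, and
\begin{equation}\label{speed}
|r'|\le\min\Big\{1,\ \frac{|\phi'|+\kappa}{\sqrt{f'^2+f^2\kappa^2}}\Big\}.
\end{equation}
The right side of \eqref{ode} is $f$ times a smooth function of $r$ and $\xi=\cos(\sqrt c\,s)$. So \eqref{ode} is a regular equation for $r$ as a function of $\xi\in[-1,1]$. A solution on this whole interval gives an isometric immersion of the round sphere of curvature $c$ which is smooth at both poles.

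This immersion is an embedding. Indeed, a double point would be a zero of $d(\xi)=r(-\xi)-r(\xi)$ in $(0,1]$. But $d(0)=0$, and at every zero of $d$,
\[
d'=\frac{2\kappa\cos\vartheta}{c(1-f^2K_t)}>0.
\]

Put $x=r-r_*$. We claim that for a suitable initial value the solution exists on the whole interval, $x$ does not vanish, and $\sup|x|\to0$ as $\delta\to0$.

Suppose first that $B<0$, so that $r_*=r_0$. Take $x=\delta$ at $s=0$. On a fixed small interval $0\le x\le x_1$ we have $\phi\ge1$, $K_t\le1$ and $\phi'+\kappa\le C(\sqrt\delta+x)$. At $x=0$ we have $dr/d\xi<0$, so $x$ stays positive. Follow the solution while $x\le x_1$, and let $s_*=\pi/(2\sqrt c)$. By \eqref{speed} and Gronwall's inequality, $x\to0$ locally uniformly on $[0,\pi/2)$, and hence uniformly on $[0,s_*]$. Therefore $\vartheta(s_*)\to\pi/2$.

For $s>s_*$ we have $\vartheta(s)\ge\vartheta(s_*)-(s-s_*)$ and $f(s)\le\cos(s-s_*)$. So $\phi=f/\sin\vartheta\to1$, and thus $x\to0$, uniformly for $s$ away from $\pi$. Since $|r'|\le1$, the solution never reaches $x_1$, and the claim follows.

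Suppose next that $B=0$. Take $x=\pm\delta^{2/5}$ at $s=0$, with the sign chosen so that the point lies in $K$. While $|x|\le2\delta^{2/5}$, we have $\phi=1+O(\delta^{6/5})$ and $\phi'=O(\delta^{4/5})$. Hence $f<\phi$ and $\kappa^2=\delta(1+o(1))$. By \eqref{speed}, the total variation of $x$ is at most $C\sqrt\delta\log(1/\delta)=o(\delta^{2/5})$. This proves the claim.

In both cases $\kappa\to0$ and $K_r\to B\le0$ along $\gamma$. Since $c>\max\{K_t,K_r\}$, the spheres are strictly convex by \eqref{rot}. At a maximum of $\vartheta$ we have $r'^2=1$, so there
\[
\kappa_1=\frac{c-K_r}\kappa\to\infty.
\]

\medskip
\noindent\textbf{The case $B\ge\frac43$.}
Now $r_*=r_1$. We use small radial graphs over the slice which bend sharply along its equator. The following lemma provides the profile of the bend.

\begin{lemma}\label{profile}
For each small $\eta>0$ there is a smooth, even, positive, convex function $v$ on $\mathbb R$ with
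\[
v''(0)\ge\tfrac15,\qquad |v^{(j)}(t)|\le C_{j,\eta}(1+|t|)^{1-j},\qquad Bv-tv'\ge c_\eta(1+|t|),
\]
where $c_\eta>0$, such that $e=(B-1)(v'^2-1)+v''(Bv-tv')$ satisfies $\|e\|_{C^2(\mathbb R)}\le C\eta$ with $C$ independent of $\eta$.
\end{lemma}

\begin{proof}
Let $\omega=\sqrt{B/(B-1)}$. The hypothesis $B\ge\frac43$ means that $1<\omega\le2$. Choose a smooth odd function $\chi$ on $[-\frac\pi2,\frac\pi2]$ which equals $1$ on $[\frac\pi4,\frac\pi2]$, and set
\[
\psi(\sigma)=-\cos\big(\omega\sigma-\eta\chi(\sigma)\big),\qquad D=\psi''\cos\sigma+\psi'\sin\sigma.
\]
On $[\frac\pi4,\frac\pi2]$ we have $\psi''+\omega^2\psi=0$ and $\psi'>0$. So $D'=(1-\omega^2)\psi'\cos\sigma\le0$ there, and $D\ge D(\frac\pi2)=\psi'(\frac\pi2)>0$. For $\eta=0$, the same computation shows that $D$ decreases strictly on $[0,\frac\pi2]$ to a nonnegative value. So for small $\eta$, $D$ has a positive lower bound on $[0,\frac\pi4]$ which is independent of $\eta$.

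Define
\[
t=\psi'/\cos\sigma,\qquad v=t\sin\sigma-\psi.
\]
Then $dt/d\sigma=D/\cos^2\sigma$, and $t$ maps $(-\frac\pi2,\frac\pi2)$ diffeomorphically onto $\mathbb R$. We find $v(0)=1$, $v'=\sin\sigma$, $v''=\cos^3\sigma/D$, and
\begin{align*}
Bv-tv'&=(B-1)\Big(\frac D{\cos\sigma}-(\psi''+\omega^2\psi)\Big),\\
e&=-(B-1)(\psi''+\omega^2\psi)\,v''.
\end{align*}
The function $\psi''+\omega^2\psi$ is supported in $|\sigma|\le\frac\pi4$ and is $O(\eta)$ in $C^2$. This gives the bounds on $e$ and $Bv-tv'$. Also $v''(0)\to\omega^{-2}\ge\frac14$ as $\eta\to0$. Finally, near $\sigma=\pm\frac\pi2$ the function $1/t$ is a smooth coordinate and $v/t$ is smooth. This gives the bounds on $v^{(j)}$.
\end{proof}

Put $\varphi(x)=\phi(r_1-x)=1-\frac B2x^2+O(x^3)$ and $\xi=\cos\vartheta$. Consider the radial graph $r=r_1-\rho$, where
\[
\rho(\xi)=\delta\varepsilon\,v(\xi/\varepsilon),\qquad \varepsilon=\eta^{1/4}\delta,
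\]
and $\delta$ is small depending on $\eta$. With $\varphi$ and $\varphi'$ evaluated at $\rho$, let
\[
W^2=\varphi^2+(1-\xi^2)\rho_\xi^2,\qquad P=-\varphi\varphi'-\xi\rho_\xi.
\]
The principal curvatures for the outer normal are
\[
\kappa_2=\frac P{\varphi W},\qquad
\kappa_1=\frac{\varphi P+(1-\xi^2)(\varphi\rho_{\xi\xi}-2\varphi'\rho_\xi^2)}{W^3}.
\]
With $t=\xi/\varepsilon$ we have $P=\delta\varepsilon(Bv-tv')+O(\rho^2)$, which is positive for small $\delta$. Since $\varphi'<0$, the graph is strictly convex. At $\xi=0$ we have $\kappa_1\ge\frac16\eta^{-1/4}$.

It remains to control the metric. Let $S^m$ denote the class of functions on $[-1,1]$ whose $j$th derivatives are bounded by $C_{j,\eta}(\varepsilon+|\xi|)^{m-j}$, uniformly in $\delta$. Then $\xi\in S^1$, $\rho\in\delta S^1$, $\varphi-1\in\delta^2S^2$ and $W-1\in\delta^2S^0$. Consequently
\begin{gather*}
\kappa_1\in\rho_{\xi\xi}+\delta S^1+\delta^3S^{-1},\qquad
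\kappa_2\in B\rho-\xi\rho_\xi+\delta^2S^2+\delta^3S^1,\\
K_t\in1+\delta^2S^2,\quad K_r-K_t\in B-1+\delta S^1,\quad r'^2\in\rho_\xi^2+\delta^2S^2+\delta^4S^0.
\end{gather*}
By \eqref{rot},
\[
-\frac{f''}f\in1+\delta^2\big(B-1+e(\xi/\varepsilon)\big)+\delta^2S^2+\delta^3S^1+\delta^4S^0.
\]
So, as a function of $\xi$,
\[
\|f''/f+1\|_{C^2}\le C\eta\,\delta^2/\varepsilon^2+C_\eta\delta^2=C\eta^{1/2}+C_\eta\delta^2.
\]
Also $\partial_s=\pm W^{-1}\sqrt{1-\xi^2}\,\partial_\xi$ and $\|W-1\|_{C^1}\le C_\eta\delta$.

Let $\eta\to0$, with $\delta=\delta(\eta)\to0$ sufficiently fast, and measure $s$ from the equator. On $|\xi|\le\frac12$ we get $f''/f\to-1$ in $C^2$ with respect to $s$. Since $f(0)\to1$ and $f'(0)=0$, it follows that $f\to\cos s$ in $C^4$ there. On $|\xi|\ge\frac14$ we have $\rho\to0$ smoothly, and on the overlap $s$ converges smoothly to the latitude. Patch these two coordinates with a fixed cutoff function. In the resulting parametrization the metrics converge in $C^4$ to the round metric, while $\max\kappa_1\to\infty$. This completes the proof of Theorem \ref{thm1}. \qed

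\begin{rem}\label{pinch}
The solution of $\phi''=-\frac23(\phi+\phi^3)$ with $\phi(0)=0$, $\phi'(0)=1$ satisfies $\phi'^2=(1-\phi^2)(1+\frac13\phi^2)$. It defines a smooth metric on $\mathbb S^{n+1}$ with $K_t=\frac13(2+\phi^2)$ and $K_r=\frac23(1+\phi^2)$. So $\min\sec\ge\frac34\max\sec>0$ at every point. At the equator $-\phi\phi''=\frac43$, and the curvature estimate fails by Theorem \ref{thm1}.
\end{rem}

\begin{rem}\label{tube}
On $\mathbb R^2\times\mathbb T^{n-1}$ take the metric $dr^2+r^2d\theta^2+\cosh^2r\,g_0$, with $g_0$ flat. The tube $\{r=1/k\}$ has principal curvatures $k$ and $\tanh(1/k)$, so $\sigma_2\ge\frac12$. Its $k$-fold cover in $\theta$ is an immersed flat torus, and the metrics of these tori converge smoothly as $k\to\infty$. So Theorem \ref{thm3} fails for immersions.
\end{rem}

\begin{rem}
By Theorem \ref{thm1} the estimate fails in $[0,1]\times\mathbb S^n\subset\mathbb R\times\mathbb S^n$. In case (1) of \cite[Theorem 2]{GLu}, nonnegative sectional curvature should therefore be read as positive. The proof there uses a strictly convex function, and $\mathbb R\times\mathbb S^n$ has none.
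\end{rem}

\end{document}
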